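\documentclass[letterpaper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\calclayout

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A power saving for cubic twists]{A power saving for integral points on cubic twists of Mordell curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $k$ be any non-zero integer. We prove that the curves $E_B:y^2=x^3+kB^2$ with $1\leq B\leq N$ have altogether $O_{k,\epsilon}(N^{\frac34+\epsilon})$ integral points with $x\neq0$. We also prove that $\gg_k N^{\frac23}\log N$ of these curves have such a point, which is more than had been predicted, and that the $abc$ conjecture implies that $\frac23$ is the true exponent. The upper bounds use interpolation determinants with multiplicities, which remain useful for points of exponential size.
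\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a non-zero integer. The cubic twists of the Mordell curve $y^2=x^3+k$ are the curves
\[E_B:y^2=x^3+kB^2,\qquad B=1,2,3,\dots.\]
We study the sets
\[E_B^*(\ZZ)\coloneqq\{(x,y)\in\ZZ^2:y^2=x^3+kB^2,\ x\neq0\}.\]
If $k$ is not a square, this is the set $E_B(\ZZ)$ of all integral points. If $k$ is a square, we have left out the two points of order $3$ that lie on every twist.

For non-square $k$, Chan~\cite[Theorems~1.1 and~1.2]{Chan} proved that
\begin{equation}\label{eq:chan}
\#\{1\leq B\leq N:E_B(\ZZ)\neq\varnothing\}\ll_k N\left(\frac{\log\log N}{\log N}\right)^{\frac12},
\end{equation}
and that the curves with cube-free $B\leq N$ have $O_k(N)$ integral points in total. We know of no later improvement of these bounds. Our main theorem saves a power of $N$ in both, and includes the case of square $k$, which was left open in~\cite{Chan}.

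\begin{theorem}\label{theorem:main}
For every integer $k\neq0$ and every $\epsilon>0$,
\[\sum_{1\leq B\leq N}\#E_B^*(\ZZ)\ll_{k,\epsilon}N^{\frac34+\epsilon}.\]
\end{theorem}

It is shown in~\cite[Section~2]{Chan} that $\gg_kN^{\frac23}$ of the sets $E_B^*(\ZZ)$ are non-empty, and the heuristic given there predicts that this is the right order of magnitude. The prediction turns out to be too small.

\begin{theorem}\label{theorem:lower}
For every integer $k\neq0$ and all sufficiently large $N$,
\[\#\{1\leq B\leq N:E_B^*(\ZZ)\neq\varnothing\}\gg_kN^{\frac23}\log N.\]
\end{theorem}

We still expect Theorem~\ref{theorem:main} to hold with $\frac23$ in place of $\frac34$. We have not been able to prove this unconditionally. The next theorem proves it for the points with $\gcd(x,B)\leq N^{\frac89}$, for the points with $|x|\leq N^2$ on cube-free twists, and for all points under the $abc$ conjecture.

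\begin{theorem}\label{theorem:refined}
Let $k\neq0$ be an integer, let $\epsilon>0$, and let $L,Y\geq1$. Then
\begin{align}
\sum_{1\leq B\leq N}\#\{(x,y)\in E_B^*(\ZZ):\gcd(x,B)\leq L\}&\ll_{k,\epsilon}N^\epsilon\bigl(N^{\frac23}+L^{\frac34}\bigr),\label{eq:gcd}\\
\sum_{\substack{1\leq B\leq N\\B\text{ cube-free}}}\#\{(x,y)\in E_B^*(\ZZ):|x|\leq Y\}&\ll_{k,\epsilon}N^\epsilon\bigl(N^{\frac23}+Y^{\frac13}\bigr).\label{eq:height}
\end{align}
If the $abc$ conjecture is true, then $\sum_{1\leq B\leq N}\#E_B^*(\ZZ)\ll_{k,\epsilon}N^{\frac23+\epsilon}$.
\end{theorem}

As in~\cite{Chan}, we begin by passing to Thue inequalities whose discriminants are governed by $\gcd(x,B)$. Their solutions give rational points close to a fixed curve. Heath-Brown's approximate determinant method~\cite{HBsqfree}, developed further by Dietmann and Marmon~\cite{DM} and by Reuss~\cite{Reuss}, counts such points when their heights are bounded by a power of $N$. The known bounds for solutions of Thue equations are exponential, however. For this reason the treatment of $ax^3+by^3=1$ in~\cite{DM} depends on the $abc$ conjecture.

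We get past this difficulty by letting each point supply many rows of the determinant, obtained by differentiating along a one-parameter subgroup of a torus. The auxiliary polynomial then vanishes to high order at each point. A zero estimate bounds the number of points independently of the degree of the polynomial, which grows with the height. These are tools from transcendence theory: see Laurent~\cite{Laurent} for interpolation determinants, and Brownawell and Masser~\cite{BM} for multiplicity estimates.

Our results also bear on counting elliptic curves by discriminant. For the family of all elliptic curves, Chan and Koymans~\cite{CK} recently obtained an asymptotic formula under the $abc$ conjecture. For discriminants in a fixed square class, Chan~\cite[Corollary~1.3]{Chan} deduced a logarithmic saving from~\eqref{eq:chan}, using the relation $c_6^2=c_4^3-1728\Delta$. The same relation and Theorem~\ref{theorem:main}, applied with $-1728k$, give the following.

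\begin{corollary}
Let $k\neq0$ be an integer and let $\epsilon>0$. Up to isomorphism, there are $O_{k,\epsilon}(N^{\frac34+\epsilon})$ elliptic curves over $\QQ$ with $j\neq0$ whose minimal discriminant is $kB^2$ for some positive integer $B\leq N$. The condition $j\neq0$ is automatic unless $-3k$ is a square.
\end{corollary}

\section{Heuristics and the lower bound}\label{section:lower}
From now on, implied constants may depend on $k$. Put $R=\ZZ[\tau]/(\tau^2-k)$ and $K=R\otimes\QQ$, so that $K$ is a quadratic field or $\QQ\times\QQ$. All ideals will be invertible ideals of the maximal order of $K$. For $\gamma=a+b\tau\in K$, write
\begin{gather*}
\bar\gamma=a-b\tau,\qquad\Nm\gamma=a^2-kb^2,\qquad\im\gamma=b,\\
\gamma^\pm=a\pm b\sqrt k\in\CC,\qquad h(\gamma)=|\Nm\gamma|^{\frac12}.
\end{gather*}
Call $\gamma\in R$ \emph{primitive} if $\gcd(a,b)=1$ and $\Nm\gamma\neq0$.

If $\gamma,\beta\in R$ and $y+B\tau=\Nm(\gamma)\gamma\beta^3$, then $y^2=x^3+kB^2$ with $x=\Nm(\gamma\beta)$. Writing $\beta=u+v\tau$, we see that $B$ is a value of the cubic form
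\[f_\gamma(u,v)\coloneqq\Nm(\gamma)\im(\gamma\beta^3)=(a^2-kb^2)(bu^3+3au^2v+3kbuv^2+kav^3).\]
Its discriminant is a non-zero constant times $(\Nm\gamma)^6$, so the region $|f_\gamma|\leq N$ has area $\asymp N^{\frac23}/|\Nm\gamma|$. Summing over $\gamma$ up to units suggests that the number of integral points has order $N^{\frac23}\log N$, with a second factor $\log N$ when $k$ is a square. For a rigorous lower bound on the number of curves, we show that different forms $f_\gamma$ seldom share a value.

\begin{proof}[Proof of Theorem~\ref{theorem:lower}]
Let $c>0$ be small in terms of $k$. Let $\mathcal G$ be the set of $\gamma=a+b\tau\in R$ such that $0<b<ca$, $a\leq N^{\frac1{200}}$, and $\Nm\gamma$ is squarefree and coprime to $2k$. By the usual squarefree sieve, the conditions on $\Nm\gamma$ hold for a positive proportion of the lattice points in the sector. Let $r(B)$ count the representations $B=f_\gamma(u,v)$ with
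\[\gamma\in\mathcal G,\qquad\gcd(u,v)=1,\qquad0<v<cu,\qquad u\leq cN^{\frac13}/a.\]
If $r(B)>0$, then $1\leq B\leq N$ and $E_B^*(\ZZ)\neq\varnothing$. Moreover
\[\sum_Br(B)\gg\sum_{\gamma\in\mathcal G}\frac{N^{\frac23}}{a^2}\gg N^{\frac23}\log N.\]
By Cauchy's inequality, it is enough to prove that $\sum r(B)^2\ll\sum r(B)$.

For $\gamma,\gamma'\in\mathcal G$, the cubic surface $f_\gamma(u,v)=f_{\gamma'}(u',v')$ is non-singular. By~\cite[Theorem~10]{HBdensity}, a non-singular cubic surface has $O_\epsilon(T^{\frac{52}{27}+\epsilon})$ rational points of height at most $T$ outside its $27$ lines, uniformly in its coefficients. A line not defined over $\QQ$ has at most one rational point. Hence the points outside the rational lines contribute $O_\epsilon(N^{\frac1{50}+\frac{52}{81}+\epsilon})=O(N^{\frac23})$ to $\sum r(B)^2$.

Now take a rational line on which $f_\gamma$ is not identically zero, and view it as a plane in $\QQ^4$. Its projections to $(u,v)$ and to $(u',v')$ are both invertible. Indeed, if one were not, the common restriction of the two forms would be a multiple of a cube. Both projections would then have rank one and the same kernel, which is impossible.

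Thus $f_\gamma=f_{\gamma'}\circ T$ for some $T\in\GL_2(\QQ)$. The Hessians of both forms are non-zero multiples of $\Nm\beta$, so $T\beta=\kappa\beta$ or $T\beta=\kappa\bar\beta$ with $\kappa\in K^\times$. Therefore $\gamma^2\bar\gamma$ equals $\gamma'^2\bar\gamma'\kappa^3$, up to sign and conjugation. The ideals $(\gamma\bar\gamma)$ and $(\gamma'\bar\gamma')$ are squarefree, so $\gamma/\gamma'$ or $\gamma/\bar\gamma'$ is a unit $\varepsilon$. Since $\varepsilon^+/\varepsilon^-=1+O(c)$, we have $\varepsilon=\pm1$, and hence $\gamma=\gamma'$. It follows that the rational lines contribute at most $27\sum r(B)$.
\end{proof}

\section{Binary cubic forms}
\subsection{Parametrising the integral points}
Up to scaling, every integral point comes from one of the forms $f_\gamma$. The following classical descent takes the place of the discriminant-lowering lemma of~\cite{Chan}.

If $k$ is positive and not a square, fix a unit $\varepsilon\in R$ of norm $1$ with $\varepsilon^+>1$, and call a primitive $\gamma$ \emph{reduced} if $1\leq|\gamma^+/\gamma^-|<(\varepsilon^+)^6$. For all other $k$, call every primitive $\gamma$ reduced.

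\begin{lemma}\label{lemma:descent}
There is a positive integer $d_0$, depending only on $k$, such that every $(x,y)\in E_B^*(\ZZ)$ satisfies
\[y+B\tau=\lambda^3\Nm(\gamma)\gamma\beta^3,\qquad x=\lambda^2\Nm(\gamma\beta)\]
for some $\lambda\in d_0^{-1}\ZZ$, reduced $\gamma$ and primitive $\beta$. In particular,
\begin{equation}\label{eq:sizes}
0<|\Nm(\gamma)\im(\gamma\beta^3)|\leq d_0^3B,\qquad h(\gamma)^2\ll\gcd(x,B),\qquad h(\gamma\beta)^2\ll|x|.
\end{equation}
\end{lemma}
\begin{proof}
Put $\alpha=y+B\tau$ and write $(\alpha)=\mathfrak c\mathfrak b^3$ with $\mathfrak c$ cube-free. Since $\alpha\bar\alpha=x^3$, the ideal $\mathfrak c\bar{\mathfrak c}$ is a cube. So no prime $\mathfrak p=\bar{\mathfrak p}$ divides $\mathfrak c$, and two distinct conjugate primes occur in $\mathfrak c$ with exponents $(0,0)$, $(2,1)$ or $(1,2)$. Hence $\mathfrak c=\mathfrak a^2\bar{\mathfrak a}=n\mathfrak a$, where $\mathfrak a$ is integral of norm $n$.

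Choose $\mathfrak r$ from a fixed finite set of integral ideals so that $\mathfrak b\mathfrak r=(\beta_1)$ is principal, and let $r$ be its norm. Then $\gamma_1=\alpha/(n\beta_1^3)$ generates $\mathfrak a\mathfrak r^{-3}$, and $\alpha=\pm r^3\Nm(\gamma_1)\gamma_1\beta_1^3$. Write $\gamma_1=c_1\gamma$ and $\beta_1=c_2\beta$ with $\gamma,\beta$ primitive. The rational numbers $c_1,c_2$ have bounded denominators, and we take $\lambda=\pm rc_1c_2$. In the real quadratic case, we make $\gamma$ reduced by passing to $(\varepsilon^{3j}\gamma,\varepsilon^{-j}\beta)$ for a suitable $j$.

Taking norms gives the formula for $x$. Finally, \eqref{eq:sizes} holds because $|\lambda|\geq d_0^{-1}$ and $\Nm\gamma$ divides both $d_0^3x$ and $d_0^3B$.
\end{proof}

To a pair $(\gamma,\beta)$ of primitive elements we attach the numbers
\[s=\frac{\gamma^+}{\gamma^-},\qquad t=\frac{\beta^+}{\beta^-},\qquad w=st^3.\]
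They are real if $k>0$, and lie on the unit circle if $k<0$. Note that $s$ and $t$ determine $\gamma$ and $\beta$ up to sign.

Call a set $\cS$ of pairs \emph{$N$-admissible} if distinct pairs have distinct values of $w$, and each pair has $\gamma$ reduced, $\beta$ primitive and
\[0<|\Nm(\gamma)\im(\gamma\beta^3)|\leq N.\]

Call a triple $(B,x,y)$ with $(x,y)\in E_B^*(\ZZ)$ \emph{minimal} if $\gcd(y,B)$ is cube-free. Every triple has the form
\begin{equation}\label{eq:scaling}
(j^3B_0,j^2x_0,j^3y_0),\qquad j\geq1,\quad(B_0,x_0,y_0)\text{ minimal}.
\end{equation}
A minimal triple is determined by $y/B$. To see this, write $y+B\tau=c\alpha_0$ with $c=\gcd(y,B)$. Then $c$ is the only cube-free positive integer for which $c^2\Nm\alpha_0$ is a cube. In Lemma~\ref{lemma:descent} we have $w=(y+B\sqrt k)/(y-B\sqrt k)$. Choosing one pair for each minimal triple with $B\leq N$ therefore puts these triples in bijection with a $d_0^3N$-admissible set.

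\subsection{Small solutions}
Let $N$ be large and let $\cS$ be $N$-admissible. For $\alpha\in K^\times$ we have
\begin{equation}\label{eq:distance}
\frac{|\alpha^+/\alpha^--1|}{|\alpha^+/\alpha^-|^{\frac12}}=\frac{2|k|^{\frac12}|\im\alpha|}{h(\alpha)}.
\end{equation}
Taking $\alpha=\gamma\beta^3$ shows that every pair in $\cS$ satisfies
\begin{equation}\label{eq:close}
\frac{|w-1|}{|w|^{\frac12}}\ll\frac{N}{h(\gamma)^3h(\beta)^3}.
\end{equation}
Since $\gamma$ is reduced and $h(\gamma)\leq N^{\frac12}$, we have $\log|s|=O(\log N)$. By~\eqref{eq:close}, the same holds for $\log|w|$ and $\log|t|$.

Taking $\alpha=\beta\bar\beta'$ in~\eqref{eq:distance} shows that
\begin{equation}\label{eq:spacing}
|t/t'-1|\gg X^{-2}\quad\text{if }t\neq t'\text{ and }h(\beta),h(\beta')\leq X.
\end{equation}
The analogous statement holds for $s$.

For $G,X\geq1$, let $\cS(G,X)$ be the set of pairs in $\cS$ with $G/2<h(\gamma)\leq G$ and $X/2<h(\beta)\leq X$.

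\begin{lemma}\label{lemma:small}
We have $\#\cS(G,X)\ll\bigl(N^{\frac23}+\min\{G,X\}^2\bigr)(\log N)^2$. If $G,X\geq N^{\frac13}$, then within $\cS(G,X)$ each of $\gamma,\beta$ determines the other up to $O(1)$ choices.
\end{lemma}
\begin{proof}
By~\eqref{eq:spacing}, there are $O(G^2\log N)$ possible $\gamma$ and $O(X^2\log N)$ possible $\beta$. This suffices if $Z=(GX)^3/N$ is bounded. Otherwise $st^3=1+O(1/Z)$ by~\eqref{eq:close}. Using~\eqref{eq:spacing} again, each $\gamma$ allows $O(1+X^2/Z)$ choices of $\beta$, and each $\beta$ allows $O(1+G^2/Z)$ choices of $\gamma$. The first claim follows since $G^2X^2/Z=N/(GX)\leq N^{\frac23}$. For the second, note that $Z\geq\max\{G,X\}^3$ when $G,X\geq N^{\frac13}$.
\end{proof}

\section{Interpolation determinants}
Let $I,J$ be positive integers and put $n=(I+1)(J+1)$. Let $\cV\subset\CC[s,t]$ be the span of the $n$ monomials $s^it^j$ with $0\leq i\leq I$ and $0\leq j\leq J$. The derivation
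\[D=t\frac{\partial}{\partial t}-3s\frac{\partial}{\partial s}\]
multiplies $s^it^j$ by $j-3i$. It therefore preserves $\cV$ and kills $w$. For a pair $P=(\gamma,\beta)$ and an integer $r\geq0$, define the \emph{row of order $r$} by
\[\rho_r(P)\coloneqq\left(\binom{j-3i}{r}\gamma^i\bar\gamma^{I-i}\beta^j\bar\beta^{J-j}\right)_{i,j}\in R^n.\]
Up to a non-zero factor, $\rho_r(P)^+$ is the linear functional $f\mapsto\bigl(\binom Drf\bigr)(s,t)$ on $\cV$.

We will use repeatedly that if $e$ is a positive integer, then
\begin{equation}\label{eq:liouville}
\Delta\in eR\quad\text{and}\quad\max\{|\Delta^+|,|\Delta^-|\}<e\qquad\text{imply}\qquad\Delta=0.
\end{equation}

\subsection{Bounding the determinant}
For $M,Z\geq2$, call a set of pairs an \emph{$(M,Z)$-cluster} if there is some $t_0\in\CC^\times$ such that all its members satisfy
\[|(t/t_0)^{\pm1}-1|\leq\frac1{8M},\qquad|w^{\pm1}-1|\leq\frac1{2Z}.\]
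A subset of $\cS$ that satisfies the condition on $w$ is a union of $O(M\log N)$ such clusters.

For rows of order $0$ and bounded $I,J$, the next lemma is the standard estimate of~\cite{HBsqfree,Reuss}. We need it for all orders, and uniformly in $I$.

\begin{lemma}\label{lemma:det}
Take an $(M,Z)$-cluster on which $h(\gamma)\leq G$ and $h(\beta)\leq X$. Let $\Delta\in R$ be the determinant of $n$ rows attached to pairs of the cluster, and let $\bar r$ be the mean of their orders. Then
\[\frac1n\log|\Delta^\pm|\leq I\log G+J\log X+\bar r\log(16M)-\sigma_n+O(I+J),\]
with an absolute implied constant. Here $\sigma_n$ is the least possible mean of $a\log M+b\log Z$ over $n$ distinct points $(a,b)\in\ZZ_{\geq0}^2$, and
\[\sigma_n\geq\tfrac23\sqrt{2n\log M\log Z}-\tfrac12\log(MZ).\]
\end{lemma}
\begin{proof}
Conjugating the pairs inverts $t$ and $w$, so it is enough to treat $\Delta^+$. Write $t=t_0(1+\zeta)$ and $w=1+\omega$. Since $s^it^j=w^it^{j-3i}$, the $(i,j)$ entry of $\rho_r(P)^+$ is
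\[(\gamma^-)^I(\beta^-)^J\,t_0^{j-3i}\sum_{a\geq r,\ b\geq0}(1+\zeta)^r\binom ar\zeta^{a-r}\omega^b\binom{j-3i}a\binom ib.\]
We have $|\gamma^-|=h(\gamma)|s|^{-\frac12}$ and $|\beta^-|=h(\beta)|t|^{-\frac12}$. Hence
\[|\gamma^-|^I|\beta^-|^J\leq G^IX^J|t_0|^{\frac12(3I-J)}\exp(O(I+J)).\]
The column factors $t_0^{j-3i}$ have product of modulus $|t_0|^{\frac n2(J-3I)}$, so the powers of $t_0$ cancel.

After the row and column factors are removed, each row is a linear combination of the vectors $\mathbf c_{a,b}=\bigl(2^{-a}\binom{j-3i}a\binom ib\bigr)_{i,j}$. These do not depend on the row, and their entries are at most $2^{4I+J}$ in modulus. In a row of order $r$, the coefficient of $\mathbf c_{a,b}$ has modulus at most
\[2^r4^a(8M)^{r-a}(2Z)^{-b}=(16M)^r2^{-a-b}M^{-a}Z^{-b}.\]
Expand the determinant by multilinearity. A term vanishes unless its $n$ indices $(a,b)$ are distinct. Since $\sum_{a,b}2^{-a-b}=4$, the total is at most
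\[n!\,2^{(4I+J)n}4^n(16M)^{n\bar r}\exp(-n\sigma_n).\]
This gives the first claim.

For the second, attach the square $[a,a+1]\times[b,b+1]$ to each of the $n$ points. The mean of $a\log M+b\log Z$ over these squares exceeds its mean over the points by $\frac12\log(MZ)$. Among subsets of the quadrant of area $n$, the mean is least on the triangle $a\log M+b\log Z\leq\sqrt{2n\log M\log Z}$, where it is two thirds of this bound.
\end{proof}

\subsection{A zero estimate}
Suppose that $\phi\in\CC[s,t]$ is irreducible and divides $D\phi$. Comparing degrees shows that $D\phi$ is a constant multiple of $\phi$, so all monomials of $\phi$ have the same value of $j-3i$. Thus
\begin{equation}\label{eq:invariant}
\phi\mid D\phi\quad\text{implies that $\phi$ is proportional to $s$, $t$, or $st^3-c$ with $c\in\CC^\times$}.
\end{equation}

For $P=(s,t)\in(\CC^\times)^2$, let $\ord_Pf$ be the least $r$ such that $D^rf(P)\neq0$, or $\infty$ if there is none. This is the order of vanishing of $z\mapsto f(s\exp(-3z),t\exp(z))$ at $z=0$, so it is additive on products.

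\begin{lemma}\label{lemma:zero}
Let $0\neq f\in\cV$ and $T\geq2(J+1)$. Suppose that $\ord_Pf\geq T$ on a set of points with distinct values of $s$ and distinct values of $w$. Then this set has $O_J(1+I/T)$ elements.
\end{lemma}
\begin{proof}
Write $f$ as a product of a polynomial $f_0(s)$ and at most $J$ irreducible polynomials of positive degree in $t$. At each point, one of these factors has order at least $T'=T/(J+1)\geq2$.

The factor $f_0$ accounts for at most $I/T'$ points. By~\eqref{eq:invariant}, a factor $\phi$ dividing $D\phi$ accounts for at most one. For any other factor $\phi$, the resultant of $\phi$ and $D\phi$ with respect to $t$ is a non-zero polynomial in $s$ of degree at most $2IJ$. It lies in the ideal $(\phi,D\phi)$, so it vanishes to order at least $T'-1\geq T'/2$ wherever $\phi$ has order at least $T'$. Hence $\phi$ accounts for at most $4IJ/T'$ points.
\end{proof}

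\section{Counting integral points}
Fix $0<\eta\leq\frac1{100}$ and put $A=4/\eta$. Implied constants may now depend on $\eta$ as well as $k$, except that those in exponents $O(\eta)$ are absolute. As before, $N$ is large and $\cS$ is $N$-admissible.

\subsection{Large solutions}
\begin{proposition}\label{prop:large}
Let $N^{\frac13}\leq G\leq N^{\frac12}$. The number of pairs in $\cS$ with $h(\gamma)\leq G$ and $h(\beta)>N^A$ is $\ll G^{\frac32}N^{O(\eta)}$.
\end{proposition}
\begin{proof}
Baker~\cite{Baker} proved that the integer solutions of $y^2=x^3+l$, with $l\neq0$, satisfy $|x|\leq\exp((10^{10}|l|)^{10^4})$. Applied to $x=\Nm(\gamma\beta)$ and $l=kf_\gamma(\beta)^2$, this gives $\log h(\beta)\leq N^{O(1)}$. So the pairs in question fall into $O(\log N)$ ranges
\[X^{1-\eta}<h(\beta)\leq X,\qquad X\geq N^A.\]
Fix one range, and define $Z$ and $M$ by
\[Z=X^{3-4\eta},\qquad\log M=\frac{9(1+10\eta)^2}{2(3-4\eta)}\log G.\]
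Then $M=G^{\frac32+O(\eta)}$ and $M\leq G^2$. By~\eqref{eq:close}, the range splits into $O(M\log N)$ clusters with parameters $(M,Z)$. We will show that each has $O(1)$ elements.

Put $J=\lceil1/\eta\rceil$, $W=J\log X$ and $I=\lceil W/\log G\rceil$. Let $\Delta$ be any determinant of $n$ rows of order at most $\eta I$ from the cluster. We have
\begin{gather*}
I\log G+J\log X\leq(2+\eta)W,\qquad\bar r\log(16M)\leq3\eta W,\\
\tfrac23\sqrt{2n\log M\log Z}\geq2(1+10\eta)W,\qquad\tfrac12\log(MZ)\leq2\eta W,
\end{gather*}
and $I+J\ll W/\log N$. Lemma~\ref{lemma:det} gives $|\Delta^\pm|<1$, so $\Delta=0$ by~\eqref{eq:liouville}. Consequently there is a non-zero $f\in\cV$ of order greater than $\eta I$ at every point of the cluster.

Two pairs of the cluster with the same $s$ have $t/t'=1+O(1/Z)$. By~\eqref{eq:spacing} they have the same $t$, hence the same $w$, and so they coincide. As $\eta I\geq\eta AJ\geq2(J+1)$, Lemma~\ref{lemma:zero} applies with $T=\eta I$ and leaves $O(1)$ pairs.
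\end{proof}

\subsection{Solutions of intermediate size}
In this subsection we consider $\cS(G,X)$ with
\begin{equation}\label{eq:range}
G=N^g,\qquad X=N^\xi,\qquad\tfrac13\leq g\leq\tfrac12,\qquad\tfrac13\leq\xi\leq A.
\end{equation}

\begin{proposition}\label{prop:middle}
In the range~\eqref{eq:range},
\[\#\cS(G,X)\ll N^{O(\eta)}\left(N^{\frac23}+\min\bigl\{G^{\frac32},(GX)^{\frac23}\bigr\}\right).\]
\end{proposition}

We first place the pairs on curves of bounded degree. Put
\[z=3g+3\xi-1,\qquad\mu_0=\frac{9g\xi}{2z},\qquad\mu=\mu_0+\eta,\qquad M=N^\mu.\]
Since $z\geq3\xi$, we have $\mu_0\leq\frac32g\leq\frac34$. Let $Z$ be a small constant multiple of $N^z$. By~\eqref{eq:close}, $\cS(G,X)$ is a union of $O(M\log N)$ clusters with parameters $(M,Z)$.

Take $J$ sufficiently large in terms of $\eta$, and put $I=\lceil J\xi/g\rceil$. Then $Ig+J\xi\leq2J\xi+1$, whereas
\[\tfrac23\sqrt{2n\mu z}\geq2J\xi\sqrt{\mu/\mu_0}\geq2J\xi+\tfrac13J\eta.\]
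As $\mu+z$ is bounded independently of $J$, Lemma~\ref{lemma:det} shows that
\begin{equation}\label{eq:middledet}
|\Delta^\pm|<M^{n\bar r}
\end{equation}
for every determinant of rows of order at most $J$ from one cluster. The case $\bar r=0$ shows that some non-zero $f\in\cV$ vanishes on the cluster.

Regard a pair $(a+b\tau,u+v\tau)$ as the rational point $((a:b),(u:v))$ of $\PP^1\times\PP^1$. Then $s$ and $t$ are coordinates on the two factors over $\CC$, and each cluster lies on $O(1)$ absolutely irreducible curves of bounded degree. The curves containing at most a bounded number of pairs of their cluster contribute $O(M\log N)$ in total.

Let $\Gamma$ be one of the remaining curves, of degree $p$ in $(a,b)$ and degree $q$ in $(u,v)$. The function $w$ is not constant on $\Gamma$, and $p,q\geq1$ by Lemma~\ref{lemma:small}. By B\'ezout's theorem, $\Gamma$ is the only curve of its bidegree through $2pq+1$ of the pairs. These have coordinates of size $N^{O(1)}$. Cramer's rule therefore gives an equation $F(a,b;u,v)=0$ for $\Gamma$ with integer coefficients of size $N^{O(1)}$.

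For $q\geq2$, we combine rows of positive order with the non-archimedean determinant method of~\cite{HBdensity}.

\begin{lemma}\label{lemma:qtwo}
If $q\geq2$, then $\Gamma$ contains $O(N^\nu)$ pairs of the cluster, where $\nu=\mu g/(4\xi)+\eta$.
\end{lemma}
\begin{proof}
Discard the $O(1)$ singular points of $\Gamma$. At every other pair, some partial derivative of $F$ is a non-zero integer of size $N^{O(1)}$. Hence there is a set of $O(1)$ primes in $[N^\nu,2N^\nu]$ such that each pair reduces to a non-singular point of $F=0$ modulo one of them. For each such prime $\ell$, there are $O(\ell)$ non-singular points modulo $\ell$. It is enough to show that the set $\mathcal T$ of pairs with a given non-singular reduction has at most $Iq+Jp$ elements. Suppose that it has more.

Let $\phi(s,t)$ be the irreducible polynomial defining $\Gamma$. By B\'ezout's theorem, $\phi$ divides every element of $\cV$ that vanishes on $\mathcal T$. Let $\cV_r\subset\cV$ be the subspace killed by all rows of order less than $r$ attached to $\mathcal T$. We have $\phi\nmid D\phi$ by~\eqref{eq:invariant}, and $D^j(\phi^jf)\equiv j!(D\phi)^jf$ modulo $\phi$. So $\cV_r$ consists of the multiples of $\phi^r$ in $\cV$, and
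\[\dim\cV_r\leq(I+1)\max\{J+1-2r,0\}.\]
For each $0\leq r\leq J/2$, choose $n_r=\dim\cV_r-\dim\cV_{r+1}$ rows of order $r$ that are independent on $\cV_r$. Together they form a determinant with $\Delta^+\neq0$ and
\[n\bar r=\sum_{r\geq1}\dim\cV_r\leq(I+1)J^2/4\leq nJ/4.\]

We now apply Hensel's lemma. After $\gamma$ and $\beta$ are scaled by units of $\ZZ_\ell$, the coordinates of the pairs in $\mathcal T$ are the values of fixed power series over $\ZZ_\ell$ at points $\zeta\in\ell\ZZ_\ell$. Thus $\rho_r(P)$ is a unit times $\sum_{j\geq0}\zeta^j\mathbf d_{r,j}$, where $\mathbf d_{r,j}\in(R\otimes\ZZ_\ell)^n$ does not depend on $P$. In a non-zero term of the expansion of $\Delta$, rows of equal order have distinct indices $j$. Hence $\Delta\in\ell^eR$ with $e=\sum_r\binom{n_r}2$. By Cauchy's inequality,
\[\frac en\geq\frac{n}{J+2}-\frac12\geq\frac{J\xi}g-4A.\]
Comparing~\eqref{eq:liouville} with~\eqref{eq:middledet} gives $\nu(J\xi/g-4A)<\mu J/4$, that is, $\eta J\xi/g<4A\nu$. This is false for large $J$.
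\end{proof}

When $q=1$, we parametrise $\Gamma$, as in~\cite{HBsqfree,Reuss}. Put $H=4N/G^2$, so that $0<|\im(\gamma\beta^3)|\leq H$ on $\cS(G,X)$.

\begin{lemma}\label{lemma:qone}
Suppose that $q=1$.
\begin{enumerate}
\item If $X>N$, then $\Gamma$ contains $\ll N^{O(\eta)}$ pairs of $\cS(G,X)$.
\item There is a subset of $\cS(G,X)$ of size $O(H)$, independent of $\Gamma$, outside which $\Gamma$ contains $\ll H^{\frac12}N^{O(\eta)}$ pairs of $\cS(G,X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $F=vF_1(a,b)-uF_2(a,b)$, where $F_1,F_2$ are forms of degree $p$ without a common zero in $\PP^1$. Each pair on $\Gamma$ satisfies
\begin{equation}\label{eq:beta}
\beta=\bigl(F_1(\gamma)+F_2(\gamma)\tau\bigr)/e,
\end{equation}
where the integer $e$ divides the resultant of $F_1$ and $F_2$. There are $O(N^\eta)$ choices of $e$, and we fix one. Distinct pairs on $\Gamma$ have non-proportional $\gamma$, and we discard the $O(1)$ pairs with $F_1(\gamma)F_2(\gamma)=0$.

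\emph{Step 1: lattices.} We claim that the remaining $\gamma$ lie in $O(N^\eta)$ lattices $\Lambda\subset R$, on each of which $F_1/e$ and $F_2/e$ are forms with integer coefficients. (Compare Stewart~\cite{Stewart}.) It suffices to find at most $4p$ such lattices over $\ZZ_\ell$ for each prime $\ell\mid e$, and to intersect them.

Either $a$ or $b$ is a unit at $\ell$, and by symmetry we treat the case that $b$ is. Sort the $\gamma$ into at most $2p$ classes according to a root $\theta\in\overline{\QQ}_\ell$ of $F_1(\zeta,1)F_2(\zeta,1)$ nearest to $a/b$. In a given class, let $\zeta_0$ be a value of $a/b$ farthest from $\theta$. Let $j\geq0$ be least with $\ell^{-j}\leq|\zeta_0-\theta|_\ell$. The whole class then lies in the lattice spanned by $(\zeta_0,1)$ and $(\ell^j,0)$. Every root is at distance at least $\ell^{-j}$ from $\zeta_0$. Factorising $F_i$, we see that the coefficients of the polynomial $F_i(\zeta_0+\ell^j\zeta,1)$ have absolute value at most $|F_i(\zeta_0,1)|_\ell\leq|e|_\ell$. This proves the claim.

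\emph{Step 2: a reduced basis.} Fix $\Lambda$. Use~\eqref{eq:beta} to regard $\beta$ as a form on $\Lambda$ with coefficients in $R$, and write
\[\alpha=\gamma\beta^3=\Psi+\Phi\tau.\]
Then $\Psi$ and $\Phi$ are integral forms of degree $d=3p+1$ on $\Lambda$. At our pairs,
\begin{equation}\label{eq:formbounds}
\Phi\ll H,\qquad\Psi\ll GX^3,
\end{equation}
the second bound following from $\Psi^2=k\Phi^2+\Nm\alpha$.

Split the Euclidean length of $(a,b)$ into $O(\log N)$ dyadic ranges $[U,2U)$. On the circle of radius $2U$, the bounds~\eqref{eq:formbounds}, with suitably enlarged constants, cut out $O(1)$ arcs. We subdivide these to have angle at most $1$. By homogeneity, the corresponding sectors contain all our $\gamma$ in this range.

Fix a sector that contains at least two of our $\gamma$, and let $\mathbf v_1,\mathbf v_2$ be the ends of its arc. The sector lies in the parallelogram $\Pi=[-1,1]\mathbf v_1+[-1,1]\mathbf v_2$. The bounds~\eqref{eq:formbounds} hold on the triangle with vertices $0,\mathbf v_1,\mathbf v_2$. By equivalence of norms on forms of degree $d$, they also hold on $2\Pi$.

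Take a basis $\gamma_1,\gamma_2$ of $\Lambda$ attaining the successive minima $U_1^{-1}\leq U_2^{-1}\leq1$ of $\Pi$, and write $\gamma=x_1\gamma_1+x_2\gamma_2$. Then $x_i\ll U_i$ on $\Pi$, so the sector contains $O(U_1U_2)$ of our pairs. Since~\eqref{eq:formbounds} holds for all real $|x_i|\leq U_i$, the coefficients of $x_1^ix_2^{d-i}$ in $\Phi$ and $\Psi$ are respectively
\begin{equation}\label{eq:coefficients}
O\bigl(HU_1^{-i}U_2^{i-d}\bigr)\qquad\text{and}\qquad O\bigl(GX^3U_1^{-i}U_2^{i-d}\bigr).
\end{equation}

\emph{Step 3: proof of (1).} With $\partial=\partial/\partial x_1$, we have
\begin{equation}\label{eq:wronskian}
\Psi\partial\Phi-\Phi\partial\Psi=\im(\bar\alpha\,\partial\alpha)=(\Nm\beta)^2\im\bigl(\bar\gamma\bar\beta(\beta\,\partial\gamma+3\gamma\,\partial\beta)\bigr).
\end{equation}
This form has degree $6p+1$, and it is non-zero because $w$ is not constant on $\Gamma$. At each of our pairs its value is $O(GX^3H)$ by~\eqref{eq:coefficients}, and is a multiple of $(\Nm\beta)^2\gg X^4$. Since $GH\leq4N^{\frac23}$, the value must be zero if $X>N$. The sector then contains $O(1)$ pairs.

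\emph{Step 4: proof of (2).} If $\Phi$ has a non-zero coefficient with $i\geq2$, then~\eqref{eq:coefficients} and $d\geq4$ give $(U_1U_2)^2\ll H$, as required. Otherwise $x_2^{3p}$ divides $\Phi$, and we will show that the pairs on $\Gamma$ belong to the exceptional set.

At $\gamma=\gamma_1$ we have $\alpha^+=\alpha^-$. Suppose that this common value is zero. The forms $\gamma^+,\gamma^-$ have no common zero in $\PP^1$, and neither do $\beta^+,\beta^-$. So one of $\alpha^\pm$ has a simple zero at $\gamma_1$, and the other has a zero of order at least $3$. Then $\Phi$ has a simple zero there, a contradiction.

Hence $x_2$ does not divide $\Nm(\gamma\beta)$. Counting degrees in~\eqref{eq:wronskian} now gives $3p+4p\leq6p+1$, so $p=1$. Thus $t$ is a M\"obius function of $s$ on $\Gamma$, and $st^3-1$ vanishes to order at least $3$ at the point $(s_1,t_1)\in(\CC^\times)^2$ given by $\gamma_1$. A M\"obius function is determined by its value and first two derivatives at a point, so
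\[\frac t{t_1}=\frac{s/s_1+2}{2s/s_1+1}.\]
For each pair on $\Gamma$, let $c_1+c_2\tau$ be a primitive rational multiple of $\gamma\bar\gamma_1$. Then $s/s_1=(c_1+c_2\sqrt k)/(c_1-c_2\sqrt k)$. Since $w=(s/s_1)(t/t_1)^3$, the element $\gamma\beta^3$ is a rational multiple of
\[(c_1+c_2\tau)(3c_1-c_2\tau)^3=(27c_1^4-18kc_1^2c_2^2-k^2c_2^4)+8kc_1c_2^3\tau.\]
The two quartic forms here are coprime, so their values have bounded greatest common divisor. Therefore $0<|c_1c_2^3|\ll H$. There are $O(H)$ such $(c_1,c_2)$. Each determines $w$, and hence at most one element of $\cS$, without reference to $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:middle}]
Put $\vartheta=\max\bigl\{\frac23,\min\{\frac32g,\frac23(g+\xi)\}\bigr\}$.

First consider the curves with $q=1$. If $\xi\leq1$, then Lemma~\ref{lemma:qone}(2) bounds their total contribution by $O(H+N^{\mu_0+\frac12-g+O(\eta)})$. Here $H\leq4N^{\frac13}$, and $\mu_0+\frac12-g\leq\frac23$ because
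\[\bigl(g+\tfrac16-\mu_0\bigr)z=(3g-1)\bigl(g+\tfrac16-\tfrac12\xi\bigr)\geq0.\]
If $\xi>1$, then Lemma~\ref{lemma:qone}(1) gives $O(N^{\mu_0+O(\eta)})$, and $\mu_0\leq\frac32g\leq\frac34<\frac23(g+\xi)$. So these curves contribute $O(N^{\vartheta+O(\eta)})$. In both cases $\mu_0\leq\vartheta$, which also accounts for the $O(M\log N)$ pairs set aside earlier.

By Lemma~\ref{lemma:qtwo}, the curves with $q\geq2$ contribute $O(N^{\mu_1+O(\eta)})$, where
\[\mu_1=\mu_0\Bigl(1+\frac g{4\xi}\Bigr)=\frac{3g}2\cdot\frac{\xi+\frac14g}{\xi+g-\frac13}.\]
If $g\geq\frac49$, then $\mu_1\leq\frac32g$. If $g\leq\frac49$, then $\mu_1\leq\frac23$, because
\[\xi+g-\tfrac13-\tfrac94g\bigl(\xi+\tfrac14g\bigr)=\bigl(1-\tfrac94g\bigr)\bigl(\xi-\tfrac13+\tfrac14g\bigr)\geq0.\]

We finish with a second bound for the curves with $q\geq2$. It uses curves of bidegree $(1,1)$, in the spirit of Huxley~\cite{Huxley}. Put $\mu_2=\frac23\max\{1,g+\xi\}+\eta$, and split each cluster into $O(1+N^{\mu_2}/M)$ clusters with parameters $(N^{\mu_2},Z)$. Apply Lemma~\ref{lemma:det} to these with $I=J=1$ and rows of order $0$. As $z\geq\mu_2$, the four smallest values of $a\mu_2+bz$ have sum
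\[3\mu_2+\min\{3\mu_2,z\}\geq4(g+\xi)+3\eta.\]
So all the determinants vanish, and each smaller cluster lies on a curve of bidegree $(1,1)$. Such a curve meets $\Gamma$ in $O(1)$ points. The curves with $q\geq2$ therefore contribute $O((M+N^{\mu_2})\log N)$. The better of our two bounds is $O(N^{\vartheta+O(\eta)})$.
\end{proof}

\subsection{Proofs of Theorems~\ref{theorem:main} and~\ref{theorem:refined}}
The pairs in $\cS$ with $h(\beta)\leq N^A$ are covered by $O((\log N)^2)$ sets $\cS(G,X)$, with $G=2^{-i}N^{\frac12}$ and $X=2^{-j}N^A$ for integers $i,j\geq0$. We apply Lemma~\ref{lemma:small} if $\min\{G,X\}<N^{\frac13}$, and Proposition~\ref{prop:middle} otherwise. To the pairs with $h(\beta)>N^A$ we apply Proposition~\ref{prop:large}. Taking $\eta$ small in terms of $\epsilon$, we obtain
\begin{align}
\#\{(\gamma,\beta)\in\cS:h(\gamma)^2\leq L\}&\ll_\epsilon N^\epsilon\bigl(N^{\frac23}+L^{\frac34}\bigr),\label{eq:finalL}\\
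\#\{(\gamma,\beta)\in\cS:h(\gamma\beta)^2\leq Y\}&\ll_\epsilon N^\epsilon\bigl(N^{\frac23}+Y^{\frac13}\bigr).\label{eq:finalY}
\end{align}
In~\eqref{eq:finalY}, pairs with $h(\beta)>N^A$ occur only when $Y>N^{2A}$, and then the bound follows from~\eqref{eq:finalL} with $L=N$. Both estimates extend to all $N\geq1$, since a set remains admissible when $N$ is increased.

By~\eqref{eq:sizes}, the same estimates hold for the minimal triples with $B\leq N$ that satisfy $\gcd(x,B)\leq L$ and $|x|\leq Y$ respectively. A triple with $B$ cube-free is minimal, so~\eqref{eq:height} follows.

If the triple~\eqref{eq:scaling} is counted in~\eqref{eq:gcd}, then $B_0\leq N/j^3$ and $\gcd(x_0,B_0)\leq L/j^2$. The left side of~\eqref{eq:gcd} is therefore
\[\ll_\epsilon N^\epsilon\sum_{j\geq1}\left(\frac{N^{\frac23}}{j^2}+\frac{L^{\frac34}}{j^{\frac32}}\right)\ll N^\epsilon\bigl(N^{\frac23}+L^{\frac34}\bigr).\]
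This proves~\eqref{eq:gcd}, and the case $L=N$ is Theorem~\ref{theorem:main}.

Finally, assume the $abc$ conjecture. Let $(x,y)\in E_B^*(\ZZ)$ with $y\neq0$, and put $d=\gcd(x^3,y^2)$ and $W=\max\{|x|^3,y^2\}$. Since $d$ divides both $y^2$ and $kB^2$, it divides $kyB$. Treating separately the primes that do and do not divide $x$, we find that $d\cdot\rad(x^3y^2kB^2/d^3)$ divides $kxyB$. Applying the conjecture to $x^3/d+kB^2/d=y^2/d$ gives
\[W\ll_\epsilon|xyB|^{1+\epsilon}\leq\bigl(W^{\frac56}B\bigr)^{1+\epsilon}\]
for every $\epsilon>0$. Hence $|x|\ll_\epsilon B^{2+\epsilon}$, and this also holds trivially when $y=0$. By~\eqref{eq:finalY}, there are $O_\epsilon(N^{\frac23+\epsilon})$ minimal triples with $B\leq N$. Summing over $j$ in~\eqref{eq:scaling} gives the last assertion of Theorem~\ref{theorem:refined}.\qed

\end{document}
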